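# Short-range spin correlations at full Gutzwiller projection: the doped pair wave-function

Claude

*Autonomous unpublished manuscript*

**Abstract.** A general pair wave-function is studied after complete removal of its doubly occupied sites. The pair amplitude is only required to become bounded when multiplied by a trigonometric polynomial. This admits local pairs, nodal d-wave superconductors, and superconductivity coexisting with anti-ferromagnetism. In every dimension, the diagrammatic series for all local matrix elements is shown to converge geometrically at full projection, and the connected spin and density correlations are shown to be absolutely summable. As a consequence the d-wave resonating valence bond state has no magnetic order at any non-zero doping. For a projected singlet Fermi sea with doping $\delta$, the spin structure factor obeys the optimal bound $(1-\delta^2)/8\delta$.

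## 1. Introduction

Much of the theory of doped Mott insulators rests on trial states. One takes a mean-field state with the desired pairing and suppresses its doubly occupied sites [1,2,3]. Such a state is easy to write down, but its correlations are hard to determine, because the projection has no small parameter.

Van der Marel [4] showed that superconductivity, anti-ferromagnetism and local pairs are all contained in

$$|\Phi\rangle=\exp\Big\{\sum_{k,G}f(k,G)\,c^\dagger_{k\uparrow}c^\dagger_{-k+G\downarrow}\Big\}|0\rangle , \tag{1}$$

and obtained resonating valence bond (RVB) states from it by projection. He left the evaluation of matrix elements as the main open problem. Without projection Wick's theorem applies. With projection, exact results exist for the Fermi sea in one and in infinitely many dimensions [5,6]. In two dimensions one relies on Monte Carlo sampling [3] or on truncated diagrammatic series [7].

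Projection can change the state qualitatively: at half filling, simulations find Néel order in a projected singlet Fermi sea [8]. Petrica [9] recently proved a Lee–Yang theorem which excludes connected spin order for every *partial* projection, that is, for Gutzwiller parameter $g>0$. His bounds diverge as $g\to0$. At $g=0$ he considers one electron per site, and bounds the structure factor in terms of the distance of the Lee–Yang zeros from the origin.

Here we treat full projection in the presence of holes. Consider a $d$-dimensional cubic lattice of $V=L^d$ sites, periodic or anti-periodic in each direction, with modes $a=(i,\sigma)$. We generalize Eq. (1) to

$$|\Psi_g\rangle=g^{D}|\Phi\rangle,\qquad |\Phi\rangle=\exp\Big\{\tfrac12\sum_{a,a'}A_{aa'}c_a^\dagger c_{a'}^\dagger\Big\}|0\rangle,\qquad D=\sum_i n_{i\uparrow}n_{i\downarrow}, \tag{2}$$

where $A$ is any antisymmetric matrix. Our only assumption is the operator-norm bound

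$$\|\Delta A\|\le b . \tag{3}$$

Here $\Delta(k)\not\equiv0$ is a fixed trigonometric polynomial, acting on the site index as a finite-range convolution. Neither translation invariance nor an energy gap is required, and $b$ may be arbitrarily large. We prove four statements.

**1)** There is a constant $C=C(d,\Delta,b)$ such that, for all large $L$ and all $0\le g\le1$,

$$\sum_{a'}\big|\langle n_an_{a'}\rangle-\langle n_a\rangle\langle n_{a'}\rangle\big|\le C . \tag{4}$$

Since Eq. (3) is invariant under spin rotations, this covers the density and every spin component.

**2)** For every local operator, the expansion of its expectation value in $g^2-1$ converges geometrically. The convergence is uniform in $L$ and in $0\le g\le1$, including $g=0$.

**3)** The fully projected d-wave and extended s-wave states with a fixed number $2N\le(1-\delta)V$ of electrons have a spin structure factor bounded uniformly in $L$, for every $\delta>0$.

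**4)** Every fully projected singlet Fermi sea with doping $\delta>0$ satisfies

$$S(q)\equiv\frac1V\sum_{i,j}e^{iq\cdot(r_j-r_i)}\langle S^z_iS^z_j\rangle\le\frac{1-\delta^2}{8\delta}, \tag{5}$$

and the bound is asymptotically attained for every $0<\delta<1$.

We borrow the site-by-site contraction of zero-free polynomials from Lee–Yang theory [10], and the passage from zero-freeness to correlation bounds from Ref. [11]. The main new step, in Section 4, reaches $g=0$ even when the pair amplitude diverges on nodal lines.

## 2. Superconductivity

Let us first see which states satisfy Eq. (3). A singlet BCS state with bounded dispersion $\xi_k$ and a real finite-range gap function $\Delta_k$ has

$$f(k)=\frac{\Delta_k}{\xi_k+E_k}=\frac{E_k-\xi_k}{\Delta_k},\qquad E_k=\sqrt{\xi_k^2+\Delta_k^2}. \tag{6}$$

This diverges on the nodal lines inside the Fermi sea, but $\Delta_kf(k)$ is bounded.

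More generally, let Eq. (1) contain finitely many $G$, and let each $f(k,G)$ solve an equation $\sum_{j\le m}\alpha_j(k)f^j=0$, with trigonometric polynomials $\alpha_j$ and $\alpha_m\not\equiv0$. Then $\alpha_mf$ is bounded, being a root of a monic polynomial with bounded coefficients. We may therefore take for $\Delta$ the product over $G$ of $\alpha_m(k)\alpha_m(G-k)$. This includes the mean-field states with coexisting superconductivity and anti-ferromagnetism.

We next collect some properties of the unprojected state. The polynomial

$$W(z)=\langle\Phi|\prod_a z_a^{n_a}|\Phi\rangle$$

is multi-affine, meaning of degree at most one in each variable. Write $\hat z=\mathrm{diag}(z_a)$. The ket $\prod z_a^{n_a}|\Phi\rangle$ has pair amplitude $A'=\hat zA\hat z$, so the overlap formula for paired states [12] gives

$$W^2=\det(1+A'A^\dagger)=\det(1+\hat z\mathcal A),\qquad \mathcal A=\begin{pmatrix}0&A\\-A^\dagger&0\end{pmatrix}, \tag{7}$$

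where $\hat z$ acts on both components. Because $\mathcal A$ is anti-Hermitian, $W\ne0$ whenever all $\mathrm{Re}\,z_a>0$.

To obtain information near $z=0$, put $u_a=z_a/(3-z_a)$ and $R=(1+3\mathcal A)^{-1}$. Then $\|R\|\le1$ and

$$1+\hat z\mathcal A=(1+\hat u)^{-1}(\hat u+R)R^{-1}.$$

The Hermitian part of $R$ is $\mathrm{diag}(M,\bar M)$, with $M=(1+9AA^\dagger)^{-1}$. Hence

$$\mathrm{Re}\,\hat u+M\ge\tau>0\quad\Longrightarrow\quad W(z)\ne0\ \text{ and }\ \|(\hat u+R)^{-1}\|\le1/\tau . \tag{8}$$

The same condition controls off-diagonal operators. With $\Gamma=(1+A'A^\dagger)^{-1}$, the normalized contractions between the two paired states are

$$\langle cc^\dagger\rangle=\Gamma,\qquad \langle cc\rangle=-\Gamma A',\qquad \langle c^\dagger c^\dagger\rangle=-A^\dagger\Gamma .$$

Suppose that $z_a=1$ on a set $X$ of sites. On $X$ these contractions are, up to sign, entries of

$$(1+\hat z\mathcal A)^{-1}=R(\hat u+R)^{-1}(1+\hat u),$$

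and so have modulus at most $3/2\tau$. For an even operator $O$ supported on $X$, the generalized Wick theorem [12] then yields

$$\Big|\langle\Phi|O\prod_az_a^{n_a}|\Phi\rangle\Big|\le C(|X|,\tau)\,\|O\|\,|W(z)| . \tag{9}$$

The projection enters through

$$Z(\gamma,x)=\langle\Phi|\gamma^D\prod_ax_a^{n_a}|\Phi\rangle ,$$

where $\gamma=g^2$ in the physical state. To obtain $Z$ from $W$, set $z_{i\sigma}=x_{i\sigma}s_i$. At each site, replace the resulting quadratic $w_0+w_1s_i+w_2s_i^2$ by

$$w_0+w_1+\gamma w_2=w_0+w_1\frac{s_++s_-}{2}+w_2s_+s_-,\qquad s_\pm=1\pm\sqrt{1-\gamma}. \tag{10}$$

By the Grace–Walsh–Szegő theorem [13], this number is non-zero if the quadratic has no zero in some disc or half-plane containing both $s_\pm$. The replacement can be made one site after another, with the remaining variables held fixed.

## 3. Local pairs

We start with the special case $\Delta=1$, so that $\|A\|\le b$, and take $b\ge1$. It includes the nearest-neighbour RVB states of Ref. [4], with any width of the center-of-mass distribution.

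Now $M\ge(1+9b^2)^{-1}$. By Eq. (8), $W\neq0$ when all $z_a$ lie in the open disc with diameter $(-\epsilon,3)$, where $\epsilon=1/3b^2$. For $0\le\gamma\le1$ the points $s_\pm$ lie in the disc $|s-1|\le1$. Multiplication by $x$ maps the latter disc into the former precisely when

$$3(|x|-\mathrm{Re}\,x)+\epsilon(|x|+\mathrm{Re}\,x)<3\epsilon . \tag{11}$$

Thus $Z(\gamma,x)\ne0$ whenever all $x_a$ lie in the ellipse $\mathcal E$ defined by Eq. (11). This ellipse contains $[0,1]$. It also contains $e^h$ for $|h|\le1/4b$, since the left side is then at most $e^{1/4}(2+9/32)\epsilon<3\epsilon$.

Fix $a$, and let $\nu_a=\partial_{x_a}\ln Z$ at $x_a=1$. The dependence of $Z$ on $x_a$ is through the factor $1+(x_a-1)\nu_a$. Since this cannot vanish for $0\le x_a<1$, we have $\nu_a\notin[1,\infty)$.

For $a'\ne a$ put $x_{a'}=e^{\pm t}$, choosing the sign of the connected correlation $\langle n_a;n_{a'}\rangle$. Then $\sqrt{1-\nu_a}$ maps $|t|<1/4b$ into the right half-plane. The Schwarz lemma gives

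$$\sum_{a'\ne a}|\langle n_a;n_{a'}\rangle|=\frac{d\nu_a}{dt}\Big|_{t=0}\le16\,b . \tag{12}$$

If $A$ has finite range $\ell$, the decay is exponential. To see this, consider

$$\chi(\lambda)=\partial_{x_a}\partial_{x_{a'}}\ln Z\,\big|_{x=(\lambda,\dots,\lambda)} .$$

Because $Z$ is affine in $x_a$, the quantity $|\partial_{x_a}\ln Z|$ is at most the inverse distance from $x_a$ to the boundary of $\mathcal E$. Cauchy's estimate then bounds $\chi$, uniformly in $L$, on a smaller ellipse containing $[0,1]$.

The polynomial $Z$ factorizes when the sites with non-zero $x$ form groups that are not joined by $A$. The Taylor series of $\ln Z$ therefore contains only connected clusters, and $\chi$ vanishes at $\lambda=0$ to order at least $|r_a-r_{a'}|/\ell-1$. The Schwarz lemma on the smaller ellipse gives, for $a\neq a'$,

$$|\langle n_a;n_{a'}\rangle|=|\chi(1)|\le C\theta^{|r_a-r_{a'}|/\ell},$$

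with $C$ and $\theta<1$ depending only on $b$.

## 4. Superconductivity with nodes

For a d-wave state $\|A\|$ diverges with $L$, and the ellipse collapses. We will instead project a whole block of sites at a time. Three known facts about matroids are needed.

(i) A matroid on a set $U$, with rank function $\rho$, has $\kappa$ disjoint bases if $|U\setminus T|\ge\kappa[\rho(U)-\rho(T)]$ for all $T\subseteq U$ [14].

(ii) Let the ground set of a matroid be partitioned into classes. If a convex combination of bases has total weight at most one on each class, then some basis has at most one element in each class. This is a case of the matroid intersection polytope theorem [15].

(iii) Let a homogeneous multi-affine polynomial be non-zero whenever all its variables have positive real part. Then its non-zero coefficients share one phase, and its monomials are the bases of a matroid [13, Theorems 6.1 and 7.1].

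### 4.1 Division into blocks

Let $\mathcal N$ be the space of all functions on $\mathbb Z^d$ with $\Delta\varphi=0$. We say that $Y$ *determines* $B$ if every $\varphi\in\mathcal N$ that vanishes on $Y$ also vanishes on $B$. We claim that, for large $L$, the lattice can be partitioned into blocks $B$ of bounded diameter, each containing two disjoint sets $Y_1,Y_2$ that both determine $B$.

The function $\rho(T)=\dim\mathcal N|_T$ is a matroid rank, and the subsets of $T$ that determine $T$ are its spanning sets. In a cube of side $\ell$ there are $\ell^d-O(\ell^{d-1})$ equations $(\Delta\varphi)(y)=0$ involving only sites of the cube. They are independent, because a product of non-zero Laurent polynomials is non-zero. The rank of the cube is therefore $O(\ell^{d-1})$.

Put $\kappa=2^{d+1}$. By this estimate there is a minimal non-empty finite set $U$ with $|U|\ge\kappa\rho(U)$, and we translate it to contain the origin. Its proper subsets satisfy $|T|\le\kappa\rho(T)$. By (i), $U$ has $\kappa$ disjoint spanning sets.

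This property passes to unions. If disjoint sets $Y_j$ span $U$ and disjoint sets $Y_j'$ span $U'$, then the sets $Y_j\cup(Y'_j\setminus U)$ are disjoint and span $U\cup U'$.

Cut the lattice into a grid of boxes with bounded sides, all longer than the diameter of $U$. Enlarge each box to $H=\text{box}+U$, regarded as a subset of $\mathbb Z^d$. Each $H$ is a union of translates of $U$, so it has $\kappa$ disjoint bases. Each site belongs to at most $2^d$ of the sets $H$.

Now take the direct sum of two copies of the matroid of every $H$, and group its elements into classes according to their site. In each copy, form the average of the $\kappa$ disjoint bases. The weight on a class is at most $2\cdot2^d/\kappa=1$. By (ii) we can choose two bases $Y_1,Y_2$ of every $H$ so that no site is used twice.

The block associated with $H$ consists of $Y_1$, $Y_2$ and the unused sites of its box. It is contained in $H$, which proves the claim.

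Let $\Pi_B$ be the orthogonal projector of $\mathbb C^B$ onto $\mathcal N|_B$, acting equally on both spins, and let $\Pi=\bigoplus_B\Pi_B$. Each row of $1-\Pi_B$ is a finitely supported linear form vanishing on $\mathcal N$. It is therefore a finite combination of the forms $(\Delta\varphi)(y)$.

Only finitely many block shapes occur. Summing over blocks thus gives $\|(1-\Pi)\varphi\|\le C\|\Delta\varphi\|$ for periodic or anti-periodic $\varphi$. Eq. (3) now implies $\|(1-\Pi)A\|\le Cb$, or equivalently

$$M\ge\mu(1-\Pi),\qquad \mu=(1+9C^2b^2)^{-1}. \tag{13}$$

### 4.2 Projection of a block

For a block $B$ and $0\le\tau<1/2$, let $\Omega_\tau$ be the set of values of its variables $z_a\ne3$ for which

$$\mathrm{Re}\,\hat u+\mu(1-\Pi_B)>\tau .$$

This set is open, contains the point $z=(1,\dots,1)$, and is connected because it is convex in the variables $u$. By Eqs. (8) and (13), $W\ne0$ when the variables of each block lie in its $\Omega_\tau$.

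For a multi-affine polynomial $w$ in the variables of $B$, let $\Lambda_{\gamma,x}w$ be the result of the replacement (10) at all sites of $B$. The central claim is

$$w\ne0\text{ on }\Omega_0\quad\text{and}\quad|\gamma-1|\le1\qquad\Longrightarrow\qquad\Lambda_{\gamma,1}w\ne0 . \tag{14}$$

Let $K$ be the open disc with diameter $(0,3)$, which corresponds to $\mathrm{Re}\,u>0$. Then $w\neq0$ when all $z_a\in K$. For $\gamma\ne0$ both $s_\pm$ lie in $K$, and Eq. (10) proves the claim.

For $\gamma=0$, take $x_{i\uparrow}=x_{i\downarrow}=x_i\in K/2$. When $0<\gamma\le1$ we have $x_is_\pm\in K$, so $\Lambda_{\gamma,x}w\ne0$. By Hurwitz's theorem, the limit $\Lambda_{0,x}w$ either has no zero for $x_i\in K/2$ or vanishes identically in the $x_i$. Since $1\in K/2$, it remains to exclude the second possibility.

Let $w_*$ be the homogeneous part of $w$ of lowest degree. Consider the open convex set

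$$\mathcal T=\{z:\ \Pi_B(\mathrm{Re}\,\hat z)\Pi_B>0\text{ on the range of }\Pi_B\}.$$

At the point $tz$ we have $u_a=tz_a/3+O(t^2)$. A Schur complement shows that $tz\in\Omega_0$ for small $t>0$, locally uniformly in $z\in\mathcal T$. Letting $t\to0$, Hurwitz's theorem shows that $w_*$ has no zero in $\mathcal T$.

The set $\mathcal T$ contains all $z$ with positive real parts, so (iii) applies to $w_*$. Because $Y_1$ determines $B$, it also contains the point with $z_a=1$ on $Y_1$ and $z_a=0$ elsewhere. Hence $w_*$ has a monomial supported on $Y_1$, and likewise one supported on $Y_2$.

The average of these two bases has at most one electron per site, because $Y_1$ and $Y_2$ are disjoint. By (ii), $w_*$ has a monomial without double occupancy. This monomial survives in $\Lambda_{0,x}w$. It cannot cancel against other spin configurations on the same sites, since by (iii) their coefficients have the same phase. This concludes the proof of Eq. (14).

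Compactness turns Eq. (14) into a uniform estimate. Let $\|w\|$ be the sum of the moduli of the coefficients. There are $0<\tau<1/2$, $0<\eta<1$ and $c>0$ such that

$$|\Lambda_{\gamma,e^h}w|\ge c\|w\|\quad\text{if }w\ne0\text{ on }\Omega_\tau,\quad|\gamma-1|\le1+\eta,\quad|h_a|\le\eta . \tag{15}$$

Otherwise there would be counterexamples with $\|w\|=1$ and $\tau,\eta,c\to0$. A subsequence would converge to a non-zero polynomial, which by Hurwitz's theorem has no zero in $\Omega_0$, and this limit would violate Eq. (14). The same constants serve for all the finitely many block shapes.

Applying Eq. (15) to one block after another gives

$$Z(\gamma,e^h)\ne0\qquad\text{for }|\gamma-1|\le1+\eta,\quad|h_a|\le\eta . \tag{16}$$

The constant $\eta$ depends only on $d$, $\Delta$ and $b$. Full projection is thus an interior point of a zero-free region that does not shrink with the volume.

## 5. Correlations and matrix elements

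Let $\nu_a=\partial_{h_a}\ln Z$, with all $|h_{a'}|\le\eta/2$. Shifting $h_a$ by $t$ multiplies $Z$ by $1+(e^t-1)\nu_a$, which is non-zero for $|t|\le\eta/2$. Hence $|\nu_a|\le(1-e^{-\eta/2})^{-1}$.

Now apply Cauchy's estimate along a direction whose components have modulus one and suitable phases. This gives

$$\sum_{a'}|\partial_{h_a}\partial_{h_{a'}}\ln Z|\le\frac{4}{\eta(1-e^{-\eta/2})}\qquad\text{for }\max_a|h_a|\le\eta/4 . \tag{17}$$

At $h=0$ this is statement 1.

Next let $O$ be an even operator on a set $X$ of sites, such as a hopping term, an exchange term or a pair correlator. Let $D_X$ count the doubly occupied sites in $X$, and put $O_g=g^{D_X}Og^{D_X}$. The expectation value in $\Psi_g$ is $F(g^2)$, where

$$F(\gamma)=\frac{\langle\Phi|O_g\prod_{i\notin X}[1+(\gamma-1)n_{i\uparrow}n_{i\downarrow}]|\Phi\rangle}{\langle\Phi|\prod_i[1+(\gamma-1)n_{i\uparrow}n_{i\downarrow}]|\Phi\rangle}=\sum_{m\ge0}o_m(\gamma-1)^m . \tag{18}$$

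The coefficient $o_m$ is the usual sum of connected diagrams with $m$ internal vertices [5]. Its lines are the contractions of Section 2 at $z=1$. We show that $F$ is bounded for $|\gamma-1|\le1+\eta$.

Enlarge $X$ to the union $X'$ of the blocks that it meets, and put $O'=O_g\gamma^{D_{X'\setminus X}}$. Set $z=1$ on $X'$, and let $W_O$ be the matrix element in Eq. (9) for the operator $O'$. When the other blocks lie in their domains $\Omega_\tau$, we have $|W_O|\le C_1|W|$.

For every $|\zeta|>C_1$, the polynomial $W_O-\zeta W$ therefore has no zero there. Let $\Lambda$ denote the projection of all blocks outside $X'$. By Eq. (15), $\Lambda W_O-\zeta\Lambda W\ne0$ for all such $\zeta$, and also $\Lambda W\ne0$. Hence

$$|\Lambda W_O|\le C_1|\Lambda W| .$$

Applying Eq. (15) to the blocks inside $X'$, with $\|w\|\ge|w(1,\dots,1)|$, gives $|Z(\gamma,1)|\ge c_1|\Lambda W|$. Since $F=\Lambda W_O/Z$, it follows that $|F|\le C_1/c_1$. Cauchy's estimate now yields

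$$\Big|\langle O\rangle-\sum_{m\le n}o_m(g^2-1)^m\Big|\le C\,\|O\|\,(1+\eta)^{-n},\qquad0\le g\le1 . \tag{19}$$

The constant depends on $d$, $\Delta$, $b$ and the number of sites in $X$. It does not depend on their separation or on $L$. This proves statement 2.

## 6. Anti-ferromagnetism at fixed doping

We now fix the number of electrons. Take the square lattice with $L$ even, periodic in one direction and anti-periodic in the other, so that no momentum falls on a node. Let $\Delta_k=\cos k_x\pm\cos k_y$, and let $f$ be real and even, with

$$\beta^{-1}|\Delta_k|\le f(k)\,\mathrm{sgn}\,\Delta_k\le\beta/|\Delta_k| \tag{20}$$

for some fixed $\beta$. This includes Eq. (6) with any positive gap magnitude and any chemical potential. It also includes the nearest-neighbour amplitude $f=\Delta_k$. The RVB state is the singlet

$$|\Psi_{2N}\rangle=\hat P\Big\{\sum_kf(k)c^\dagger_{k\uparrow}c^\dagger_{-k\downarrow}\Big\}^N|0\rangle,\qquad 2N\le(1-\delta)V, \tag{21}$$

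where $\hat P$ removes all double occupancy. We show that it is the most probable particle-number component of a state to which Section 5 applies.

For real $h$ and $\mathrm{Re}\,\lambda>0$ we have $Z(\gamma,\lambda e^h)\ne0$. For $0<\gamma\le1$ this follows from Eq. (10) with a half-plane, and for $\gamma=0$ from Hurwitz's theorem. As a polynomial in $\lambda^2$, $Z$ thus has only negative zeros. In every real field, the number of pairs is therefore distributed as a sum of independent Bernoulli variables. In particular the coefficients of $Z(0,\lambda)=\sum_na_n\lambda^{2n}$ are log-concave.

We need two estimates for these coefficients. First,

$$a_N\le\prod_k(1+f(k)^2)\le\prod_k\frac{4+\beta^2}{\Delta_k^2}\le e^{CV}.$$

To check the last step, write $|\Delta_k|=\tfrac12|1\pm e^{i(k_x+k_y)}||1\pm e^{i(k_x-k_y)}|$. Each exponential runs $L$ times over the $L$-th roots of $-1$, so $\prod_k|\Delta_k|=2^{2L-V}$.

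Second, retain only configurations with the up spins on one sublattice and the down spins on the other. These survive the projection. The corresponding block of the pair amplitude has $V/2$ singular values $|f(k)-f(k+Q)|/2$, where $Q=(\pi,\pi)$. Since $\Delta_{k+Q}=-\Delta_k$, they are at least $|\Delta_k|/\beta$.

For large $L$, at least $N'=\lfloor(1-\delta/2)V/2\rfloor$ of these values exceed some $\varepsilon=\varepsilon(\delta,\beta)>0$. The Cauchy–Binet formula gives $a_{N'}\ge\varepsilon^{2N'}$. By log-concavity,

$$\lambda^2\equiv\frac{a_N}{a_{N+1}}\le\Big(\frac{a_N}{a_{N'}}\Big)^{1/(N'-N)}\le C(\delta,\beta).$$

The state with amplitude $\lambda f$ therefore satisfies Eq. (3) uniformly in $L$ and $N$, and $N$ is a most probable pair number after projection.

In that state let $\Theta=\sum_ah_a(n_a-\langle n_a\rangle)$, with $h$ real and $\sum_a h_a^2=(\eta/4)^2$. Eq. (17) gives $\langle e^{\pm\Theta}\rangle\le C$. Let $P_h$, $m_h$ and $\sigma_h^2$ be the distribution, mean and variance of the pair number $n$ after reweighting by $e^\Theta$.

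Chebyshev's inequality gives $P_0(N)\ge c/(1+\sigma_0)$. The characteristic function of a Bernoulli sum has modulus at most $e^{-\sigma_h^2(1-\cos t)}$, so $P_h(N)\le C/(1+\sigma_h)$. Its fourth central moment is at most $3\sigma_h^4+\sigma_h^2$, so the Cauchy–Schwarz inequality gives

$$\sigma_0^2\le\langle(n-m_h)^2\rangle\le\big[\langle e^\Theta\rangle\langle e^{-\Theta}\rangle(3\sigma_h^4+\sigma_h^2)\big]^{1/2}.$$

Together these estimates bound $P_h(N)/P_0(N)$. In the state (21) we thus have

$$\langle e^{\Theta}\rangle_{2N}=\langle e^\Theta\rangle\,\frac{P_h(N)}{P_0(N)}\le C,$$

and likewise for $-\Theta$. Consequently, for every real $h$,

$$\mathrm{Var}_{2N}\Big(\sum_ah_an_a\Big)\le C(\delta,\beta)\sum_ah_a^2 . \tag{22}$$

In a singlet $\langle S^z_i\rangle=0$. Choose $h_{i\uparrow}=-h_{i\downarrow}$ equal to $\tfrac12\cos q\cdot r_i$, and then to $\tfrac12\sin q\cdot r_i$. Adding the two variances bounds $S(q)$ for all $q$, which proves statement 3. Both Néel order and incommensurate magnetic order are excluded.

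## 7. The projected Fermi sea

A Fermi sea corresponds to $f=\infty$ on a finite fraction of the Brillouin zone, and needs a separate argument. Let arbitrary sets $\mathcal F_\uparrow,\mathcal F_\downarrow$ of $pV$ momenta each be filled, where $p=(1-\delta)/2$. Normalize $Z(\gamma)=\langle\Phi|\gamma^D|\Phi\rangle$ by $Z(1)=1$.

Now $W$ is a product of two determinants of the form $\det(\sum_iz_iv_iv_i^\dagger)$. It is therefore *stable*: it has no zero when all variables lie in the upper half-plane. Stability of a real polynomial is preserved by the operator $1-\partial_{j\uparrow}\partial_{j\downarrow}$ and by fixing variables at real values, unless the result vanishes identically [16].

For $0<\gamma<1$, apply this operator at every site $j\ne i$, and set $z_{j\sigma}=x=(1-\gamma)^{-1/2}$. The site weights become $(1,x,x,\gamma x^2)$. Since the particle number is fixed, these are the Gutzwiller weights.

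The remaining polynomial $w_0+w_\uparrow z_{i\uparrow}+w_\downarrow z_{i\downarrow}+w_2z_{i\uparrow}z_{i\downarrow}$ is stable, so $w_0w_2\le w_\uparrow w_\downarrow$ [16]. Let $y=\gamma Z'/VZ$ be the double occupancy. By translation invariance a site is empty with probability $\delta+y$, and has either single spin with probability $p-y$. The inequality becomes

$$y(\delta+y)\le\gamma(p-y)^2 . \tag{23}$$

Equality here is Gutzwiller's approximation [1]. Letting $\gamma\to0$ gives $Z(0)>0$ and $Z'(0)/VZ(0)\le p^2/\delta$.

For a singlet, $\mathcal F_\uparrow=\mathcal F_\downarrow=\mathcal F$. Let $|\mathcal F\rangle$ be the sea of one spin species. For configurations $I,J$ of $pV-1$ electrons, put

$$\phi_I(j)=\langle I|c_j|\mathcal F\rangle,\qquad \psi_{IJ}(j)=\phi_I(j)\overline{\phi_J(j)} .$$

The function $\psi_{IJ}$ vanishes on $I\cup J$. For $i\ne j$ we have $S_i^+S_j^-=-c^\dagger_{i\uparrow}c^\dagger_{j\downarrow}c_{i\downarrow}c_{j\uparrow}$. Inserting a complete set of configurations gives, at $g=0$,

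$$Z(0)\langle S_i^+S_j^-\rangle=-\sum_{I\cap J=\emptyset}\overline{\psi_{IJ}(i)}\,\psi_{IJ}(j).$$

The corresponding diagonal sum $\sum_{I\cap J=\emptyset}|\psi_{IJ}(i)|^2$ is the weight of configurations whose only doubly occupied site is $i$. It equals $Z'(0)/V$. Using $\langle S_i^+S_i^-\rangle=p$ and rotational invariance, we find

$$2S(q)=p+\frac{Z'(0)}{VZ(0)}-\frac1{VZ(0)}\sum_{I\cap J=\emptyset}\Big|\sum_je^{iq\cdot r_j}\psi_{IJ}(j)\Big|^2 . \tag{24}$$

Thus $2S(q)\le p+p^2/\delta$, which is Eq. (5). Since $\phi_I$ contains only momenta in $\mathcal F$, the last term vanishes when $\mathcal F$ and $\mathcal F+q$ are disjoint.

To prove optimality we compare two random seas on a ring of even length $V$.

(a) For each pair $\{k,k+\pi\}$ independently, fill $k$ with both spins, fill $k+\pi$ with both spins, or fill neither, with probabilities $p$, $p$ and $\delta$. This is a singlet whose doping tends to $\delta$. The last term of Eq. (24) vanishes at $q=\pi$.

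(b) Choose $\mathcal F_\uparrow$ and $\mathcal F_\downarrow$ independently and uniformly among the sets of $\lfloor pV\rfloor$ momenta.

Applying $1-\partial_{j\uparrow}\partial_{j\downarrow}$ at all sites shows that $x^{N_e}Z(1-x^{-2})$ has only real zeros, where $N_e$ is the number of electrons. The zeros of $Z$ are therefore negative, as in Ref. [9]. Consequently $\omega_V=V^{-1}\ln Z$ is concave for $\gamma\ge0$, and is analytic and locally bounded in $|\gamma-1|<1$, uniformly in $V$.

By the linked-cluster theorem, each Taylor coefficient of $\omega_V$ at $\gamma=1$ is a finite combination of connected diagrams. Each diagram is the average, over its loop momenta, of the product of the occupations of its lines.

Two lines whose momenta agree identically carry the same spin, because adding one unit of momentum to all up-spin lines respects conservation at every vertex. Any other two lines agree modulo $\pi$ for only a fraction $O(1/V)$ of the loop momenta.

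In both ensembles the mean of a diagram therefore tends to $p^s$, where $s$ is the number of distinct line momenta. The same count for two independent sets of loop momenta shows that its variance tends to zero. Hence $\omega_V$ and its derivative converge in probability, on $|\gamma-1|<1$, to the same function $\omega$ and its derivative in both ensembles.

We identify $\omega$ using ensemble (b). By the Cauchy–Binet formula, averaging over the seas makes the up and down positions independent and uniformly distributed. Thus $D$ is hypergeometric. Stirling's formula gives $V^{-1}\ln\mathbb E Z\to\omega_G$, where $y=\gamma\omega_G'$ solves Eq. (23) with equality.

Markov's inequality gives $\omega\le\omega_G$ on $(0,1]$. Eq. (23) gives $\omega'\le\omega_G'$, and both functions vanish at $\gamma=1$, so $\omega\ge\omega_G$ as well. Hence $\omega=\omega_G$.

Finally, in ensemble (a), concavity gives $\omega_V'(0)\ge\omega_V'(\gamma)\to\omega_G'(\gamma)$. The last quantity tends to $p^2/\delta$ as $\gamma\to0$. By Eq. (24), $S(\pi)\to(1-\delta^2)/8\delta$ in probability. This concludes the proof of statement 4.

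## 8. Summary and conclusions

We have shown that, under the condition (3), the Lee–Yang zeros of the projected pair wave-function stay a finite distance away from $g=0$. This gives a convergent expression, Eq. (19), for the matrix elements sought in Ref. [4], with the Gutzwiller projection included. For these doped states it also extends the absence of connected magnetic order from partial projection [9] to full projection. Long-range magnetic order can occur only through moments $\langle\mathbf S_i\rangle$ produced by a pair amplitude that itself breaks spin-rotation symmetry. The singlet d-wave RVB state and the singlet Fermi sea have no such order at any non-zero doping.

Some questions remain open. The constants are explicit in Eqs. (5) and (12), but for nodal states they come from compactness, and we have not determined how they grow as $\delta\to0$. Eq. (19) concerns the series in $g^2-1$, not the re-centered series of Ref. [7]. The undoped state is outside the scope of these results.

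## References

1. M. C. Gutzwiller, Phys. Rev. Lett. **10**, 159 (1963); Phys. Rev. **137**, A1726 (1965).
2. P. W. Anderson, Science **235**, 1196 (1987).
3. B. Edegger, V. N. Muthukumar and C. Gros, Adv. Phys. **56**, 927 (2007).
4. D. van der Marel, *Short-range spin- and pair-correlations: a variational wave-function*, arXiv (September 2003).
5. W. Metzner and D. Vollhardt, Phys. Rev. Lett. **59**, 121 (1987); F. Gebhard and D. Vollhardt, Phys. Rev. Lett. **59**, 1472 (1987).
6. P. G. J. van Dongen, F. Gebhard and D. Vollhardt, Z. Phys. B **76**, 199 (1989).
7. J. Kaczmarczyk *et al.*, arXiv:1401.6792 and arXiv:1503.03738.
8. T. Li, arXiv:1101.0193; R. Kaneko *et al.*, arXiv:1510.08653.
9. G. Petrica, *Gutzwiller projection of spin-1/2 free-fermion states: Lee-Yang zeros, defect-gas field theory, and phase classification*, arXiv:2612.24724.
10. D. Ruelle, Phys. Rev. Lett. **26**, 303 (1971); O. J. Heilmann and E. H. Lieb, Commun. Math. Phys. **25**, 190 (1972); D. G. Wagner, J. Combin. Theory B **99**, 347 (2009).
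11. O. Penrose and J. L. Lebowitz, Commun. Math. Phys. **39**, 165 (1974); Y. Alimohammadi, N. Anari, K. Shiragur and T.-D. Vuong, Proc. STOC (2021); Z. Chen, K. Liu and E. Vigoda, Proc. FOCS (2021).
12. N. Onishi and S. Yoshida, Nucl. Phys. **80**, 367 (1966); R. Balian and E. Brézin, Nuovo Cimento B **64**, 37 (1969).
13. Y.-B. Choe, J. G. Oxley, A. D. Sokal and D. G. Wagner, Adv. Appl. Math. **32**, 88 (2004).
14. J. Edmonds, J. Res. Nat. Bur. Standards **69B**, 73 (1965).
15. J. Edmonds, in *Combinatorial Structures and Their Applications* (Gordon and Breach, 1970), p. 69.
16. P. Brändén, Adv. Math. **216**, 302 (2007); J. Borcea and P. Brändén, Commun. Pure Appl. Math. **62**, 1595 (2009).
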